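\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Diff}{\mathsf{D}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\ifexpr}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}

\title{Two Copies Suffice:\\ Complete Supermartingale Certificates for Lower Bound Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kura, Unno and Tsukada verify lower bounds on quantitative properties of probabilistic programs with generalized ranking supermartingales. Their rule is incomplete and cannot certify infinite values. We extend it to a complete rule. For every equation system in their language, a single certificate proves the exact least fixed point at all states, including those where it is infinite. The certificate is a fixed number of real functions subject to one-step inequalities, and it uses two copies of the state space. One copy is not enough. With demonic choice, the rule is complete whenever the least fixed point is finite. We also treat continuous distributions. Finally, we show that exact completeness of the rule fails for angelic choice and for infinite demonic values, even if the invariants may depend semialgebraically on finitely many parameters.
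\end{abstract}

\section{Introduction}

Weakest-preexpectation calculi express termination probabilities, expected costs and higher moments as least fixed points $\mu K$ of monotone functions~\cite{MM,KKMO}. An upper bound is certified by one function $\eta$ with $K(\eta)\le\eta$. That method is complete, because $\mu K$ is itself such a function. We look for an equally complete method for lower bounds.

\begin{example}\label{ex:walk}
Take the symmetric random walk on $\mathbb N$:
\[
\mathtt{while}\ (x>0)\ \{\ x:=x-1\ \ [1/2]\ \ x:=x+1\ \}.
\]
Its termination probability and its expected runtime are the least fixed points of
\begin{align*}
K_{\mathrm{tp}}(X)(x)&=\ifexpr{x>0}{\tfrac12X(x-1)+\tfrac12X(x+1)}{1},\\
K_{\mathrm{rt}}(X)(x)&=\ifexpr{x>0}{1+\tfrac12X(x-1)+\tfrac12X(x+1)}{0}.
\end{align*}
For $x>0$ we have $\mu K_{\mathrm{tp}}(x)=1$ and $\mu K_{\mathrm{rt}}(x)=\infty$. \qed
\end{example}

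An \emph{invariant}, meaning a function with $\eta\le K(\eta)$, need not lie below $\mu K$. The classical exact remedies are $\omega$-invariants~\cite{KKMO} and uniform integrability~\cite{Hark}, and both ask the user to evaluate a limit. Kura, Unno and Tsukada~\cite[Theorem~4.1]{KUT} avoid limits. For affine $K'\le K$ with linear part $\Diff K'$ and a real-valued $r\ge0$, they prove
\begin{equation}\label{eq:kut}
K'(U)\le U,\quad \Diff K'(r)+U\le r,\quad \eta\le U,\quad \eta\le K'(\eta)
\qquad\Longrightarrow\qquad \eta\le\mu K .
\end{equation}
As they point out, this rule cannot prove $\mu K_{\mathrm{tp}}=1$, and it never gives the bound $\infty$. Their completeness theorem concerns $1$-bounded systems and reaches the value at a chosen state only up to $\varepsilon$. The quantitative rules of~\cite{MS,AGR,AGIR} also need a new certificate for each $\varepsilon$.

\paragraph{Our Approach.}
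We make three changes to~\eqref{eq:kut}. First, the ranking argument only has to prove $c\eta\le\mu K$ for some constant $c>0$. For an invariant $\eta$, this already implies $\eta\le\mu K$. Second, the ranking argument runs on two copies of the state space, so that it can remember one bit. Third, a finite function $h$ with $h\le \Diff K(h)$ and $ch\le\mu K$ proves that $\mu K$ is infinite wherever $h>0$.

For affine $K$, the resulting rule is
\begin{equation}\label{eq:ours}
\left.\begin{array}{c}
w\le L(w),\qquad \Diff L(r)+w\le r,\\[2pt]
\eta\le K(\eta),\qquad h\le\Diff K(h),\qquad c(\eta+h)\le\max(w_0,w_1)
\end{array}\right\}
\quad\Longrightarrow\quad \eta+\infty\cdot h\le\mu K .
\end{equation}
Here $L$ under-approximates $K$ on two copies, and $w=(w_0,w_1)$. Our main theorem says that the conclusion can always be made an equality. Table~\ref{tab} compares this with earlier completeness results.

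\begin{table}[t]
\centering\small
\caption{Completeness results for rules with one-step premises.}\label{tab}
\begin{tabular}{l|p{7.3cm}|p{5.4cm}}
 & Scope & What one certificate proves\\ \hline
\cite{KUT} & $1$-bounded affine systems & the value up to $\varepsilon$\\
\cite{MS} & termination, countable state space, demonic choice & the value $1$; other values up to $\varepsilon$\\
\cite{AGIR} & $\omega$-regular properties of countable Markov chains & the value $1$; other values up to $\varepsilon$\\
\cite{BMSS} & finite average cost of irreducible positive recurrent chains & the exact value\\ \hline
ours & all affine systems & the exact value, including $\infty$\\
ours & demonic systems with finite least fixed point & the exact value
\end{tabular}
\end{table}

\paragraph{Contributions.}
\begin{itemize}
\item Rule~\eqref{eq:ours} is sound and complete for the whole language of~\cite{KUT}. Nothing is assumed about termination, the size of the weights, finiteness of the values, or the cardinality of the state space. With demonic choice, the rule is complete whenever $\mu K$ is finite (Theorem~\ref{thm:main}).
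\item On countable state spaces with both demonic and angelic choice, one witness proves $(1-\varepsilon)\mu K$ at all states, provided $\mu K$ is finite (Theorem~\ref{thm:approx}).
\item With continuous distributions, the rule proves finite values exactly from any initial distribution. This covers bounded problems with demonic choice (Theorem~\ref{thm:cont}).
\item Neither the second copy nor the factor $c$ can be removed. Exact completeness fails for angelic choice and for infinite demonic values, even with finitely many extra parameters (Section~\ref{sec:limits}).
\end{itemize}
As in~\cite{KUT}, completeness is semantic: witnesses are arbitrary functions. We make no claim that they fit a given template.

\paragraph{Outline.}
Section~\ref{sec:systems} fixes the setting. Section~\ref{sec:approx} gives the two-copy construction, and Section~\ref{sec:rule} proves the rule sound and complete. Section~\ref{sec:cont} adds continuous distributions, and Section~\ref{sec:limits} contains the negative results. Sections~\ref{sec:related} and~\ref{sec:conc} discuss related and future work.

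\section{Fixed-Point Equation Systems}\label{sec:systems}

\begin{notation}
For a set $D$, let $\E(D)$ be the set of functions $D\to[0,\infty]$, ordered pointwise. We put $0\cdot\infty=0$. A function is \emph{finite} if it never takes the value $\infty$. It may still be unbounded.
\end{notation}

A function $K:\E(D)\to\E(D)$ is \emph{affine} if $K(X)=b+AX$, where $b\in\E(D)$ is finite and $(AX)(x)=\sum_yA(x,y)X(y)$. The weights $A(x,y)$ lie in $[0,\infty)$, and for each $x$ only finitely many are nonzero. We write $\Diff K=A$. The \emph{row} of $K$ at $x$ is the affine form $X\mapsto K(X)(x)$.

\begin{definition}
A \emph{system} on $D$ is a function
\[
K=\min_{i\in I}K_i,\qquad K_i=\max_{a}K_{i,a},
\]
where the index sets are finite and nonempty and each $K_{i,a}$ is affine. The system is \emph{demonic} if each $K_i$ is a single affine function $b_i+A_i$. Affine functions are the demonic systems with $|I|=1$.
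\end{definition}

The formulas of~\cite{KUT} are built from nonnegative terms, calls $X(e)$, sums, multiplication by nonnegative terms, and conditionals. An equation system in that language denotes an affine function on the disjoint union of the domains of its predicates. Their Appendix~E adds $\min$ for demonic choice and $\max$ for angelic choice. By distributivity, such equations denote systems in the above sense.

Every system is monotone and Scott continuous, so $\mu K=\sup_nK^n(0)$. This is also the least $X$ with $K(X)\le X$. A system maps finite functions to finite functions and satisfies
\begin{equation}\label{eq:subhom}
K(cX)\ge cK(X)\qquad(0\le c\le1).
\end{equation}
If $K=b+A$ is affine, then $K^n(X)=K^n(0)+A^nX$. Taking $X=\mu K$ gives
\begin{equation}\label{eq:tail}
(A^n\mu K)(x)\to0\qquad\text{whenever }\mu K(x)<\infty .
\end{equation}

A state $y$ is a \emph{successor} of $x$ if $X(y)$ has positive weight in the row of some $K_{i,a}$ at $x$. A set is \emph{closed} if it contains the successors of its members. The least closed set containing $T$ is $\Reach(T)$, which is countable when $T$ is. Restricting $K$ to a closed set does not change $\mu K$ on that set.

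For $S\subseteq D$ and a finite function $v$ on $S$, the \emph{frozen} system $K[S,v]$ is defined by $K[S,v](X)=v$ on $S$ and $K[S,v](X)=K(X)$ outside $S$.

\section{Uniform Approximation of Least Fixed Points}\label{sec:approx}

We first describe the ranking argument. We then show that, on two copies, it proves any fixed fraction of a finite least fixed point at all states at once.

\subsection{Liftings and Ranked Witnesses}

An affine form with nonnegative coefficients is \emph{admissible for $(x,i)$} if its coefficients, including the constant, are at most those of some convex combination of the rows of the $K_{i,a}$ at $x$.

\begin{definition}
An \emph{$m$-lifting} of $K$ is a family $(L_i)_{i\in I}$ of affine functions on $\E(D\times\{0,\dots,m-1\})$ with the following property. The row of $L_i$ at $(x,s)$ becomes admissible for $(x,i)$ when every variable $W(y,t)$ is replaced by $X(y)$.

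A \emph{ranked $m$-witness} is an $m$-lifting together with finite functions $w,r$ such that
\begin{equation}\label{eq:witness}
w\le L_i(w),\qquad \Diff L_i(r)+w\le r\qquad(i\in I).
\end{equation}
Its \emph{value} is $\hat w(x)=\max_sw(x,s)$.
\end{definition}

Thus a lifting resolves each $\max$, divides the weight of each call among the copies, and may discard some weight.

\begin{lemma}\label{lem:witness}
Every ranked witness satisfies $\hat w\le\mu K$.
\end{lemma}
\begin{proof}
Let $u=\mu K$ and $\tilde u(x,s)=u(x)$. Choose $i(x)$ with $K_{i(x)}(u)(x)=u(x)$, and let $L$ have the row of $L_{i(x)}$ at each $(x,s)$. Then $L(\tilde u)\le\tilde u$, and $L$ satisfies~\eqref{eq:witness}. Iterating the second inequality gives $\sum_n(\Diff L)^nw\le r$, so $(\Diff L)^nw\to0$. Iterating the first gives $w\le L^n(0)+(\Diff L)^nw\le\tilde u+(\Diff L)^nw$. Let $n\to\infty$.
\end{proof}

\subsection{Constructing Witnesses with Two Copies}

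The witness is assembled from finite blocks. Each block may use the values established by earlier blocks.

\begin{lemma}\label{lem:block}
Let $v,\varrho$ be finite functions on $S\subseteq D$, and suppose that $u'=\mu K[S,v]$ is finite. Let $T\subseteq D\setminus S$ be a finite set and let $0<\theta<1$. Then there are
\begin{itemize}
\item a finite set $B$ with $T\subseteq B\subseteq\Reach(T)\setminus S$,
\item finite functions $w,r$ on $S\cup B$ that extend $v,\varrho$, and
\item for $x\in B$ and $i\in I$, a form $\ell_{x,i}$ with variables in $S\cup B$ that is admissible for $(x,i)$,
\end{itemize}
such that $w\le u'$ on $B$, $w\ge\theta u'$ on $T$, and
\[
w(x)=\ell_{x,i}(w),\qquad \Diff\ell_{x,i}(r)+w(x)\le r(x)\qquad(x\in B,\ i\in I).
\]
\end{lemma}
\begin{proof}
\emph{Values.} Let $X_0$ be $v$ extended by zero. Given $B\subseteq D\setminus S$ and $0<\gamma\le1$, put $X_{n+1}=\gamma K(X_n)$ on $B$ and $X_{n+1}=X_0$ elsewhere. This sequence is increasing and lies below $u'$.

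For $B=D\setminus S$ and $\gamma=1$ it converges to $u'$, so there is $N$ with $X_N\ge\sqrt\theta\,u'$ on $T$. Now let $B$ consist of the states outside $S$ that are reachable from $T$ in at most $N$ steps. This does not change $X_N$ on $T$. Next choose $\gamma<1$ with $\gamma^N\ge\sqrt\theta$. By~\eqref{eq:subhom} and induction, the new $X_n$ is at least $\gamma^n$ times the old one. Hence $w=X_N$ satisfies $w\ge\theta u'$ on $T$ and $w\le\gamma K(w)$ on $B$.

\emph{Forms.} If $x\in B$ and $w(x)=0$, put $\ell_{x,i}=0$ and $r(x)=0$. For $w(y)>0$, let $n(y)\le N$ be the least $n$ with $X_n(y)>0$. Then $n(y)=0$ exactly when $y\in S$.

Let $x\in B$ with $w(x)>0$, and let $i\in I$. Choose $a,a'$ with
\[
K_{i,a}(w)(x)=K_i(w)(x),\qquad K_{i,a'}(X_{n(x)-1})(x)>0 .
\]
The row of $\gamma K_{i,a}+(1-\gamma)K_{i,a'}$ at $x$ has value at least $w(x)$ at $w$. Delete its variables $X(y)$ with $w(y)=0$, and multiply it by a factor in $(0,1]$ to make that value equal to $w(x)$. Call the result $\ell_{x,i}(X)=\beta+\sum_y\alpha(y)X(y)$. By the choice of $a'$, the left-hand side of
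\begin{equation}\label{eq:progress}
\beta+\sum_{n(y)<n(x)}\alpha(y)w(y)\ \ge\ 2q\,w(x)
\end{equation}
is positive. There are finitely many pairs $(x,i)$, so one $q\in(0,\frac12]$ satisfies~\eqref{eq:progress} for all of them.

\emph{Ranks.} Choose $R\ge0$ with $\varrho(y)\le Rv(y)$ for the finitely many $y\in S$ that occur in these forms. Put $C=R+q^{-N}$, and define $r(x)=(C-q^{n(x)-N})w(x)$ for $x\in B$ with $w(x)>0$.

Every $y$ occurring in $\ell_{x,i}$ satisfies $r(y)\le Cw(y)$. If $n(y)<n(x)$, then $r(y)\le(C-q^{n(x)-1-N})w(y)$, and this coefficient is nonnegative. Since $\beta+\sum_y\alpha(y)w(y)=w(x)$, inequality~\eqref{eq:progress} gives
\[
\sum_y\alpha(y)r(y)\le Cw(x)-q^{n(x)-1-N}\cdot2q\,w(x)=r(x)-q^{n(x)-N}w(x)\le r(x)-w(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:approx}
Let $\mu K$ be finite and let $0<c<1$. If $D$ is countable or $K$ is demonic, then there is a ranked $2$-witness with $\hat w\ge c\,\mu K$.
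\end{theorem}
\begin{proof}
Put $u=\mu K$. We fill in the two copies gradually. At each stage there is a set $S$ of \emph{settled} states, each with a designated \emph{primary} copy. The functions $v$ and $\varrho$ on $S$ record $w$ and $r$ at the primary copies. We always have $v\le u$: this implies $\mu K[S,v]\le u$, so Lemma~\ref{lem:block} applies and preserves the inequality.

\emph{One round.} Suppose that the settled set $S_0$ is closed and that no copy of any other state has been filled. Let $Z=\{z_1,z_2,\dots\}$ be disjoint from $S_0$, with $S_0\cup Z$ closed. Repetitions in the list are allowed. Put $B_0=\emptyset$ and, for $k\ge1$,
\[
T_k=(B_{k-1}\cup\{z_k\})\setminus S_{k-1},\qquad S_k=S_{k-1}\cup T_k .
\]
Here $B_k\subseteq Z$ is the block that Lemma~\ref{lem:block} gives for $S_{k-1}$, $T_k$ and a number $\theta_k$ chosen below.

Write the values, ranks and forms of this block on the copies $(x,k\bmod2)$ with $x\in B_k$. In these forms, direct a call to $y\in B_k$ to $(y,k\bmod2)$, and direct a call to $y\in S_{k-1}$ to its primary copy. For $x\in T_k$, declare $(x,k\bmod 2)$ primary.

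We have $B_k\subseteq S_{k+1}$, whereas $B_l$ is disjoint from $S_{k+1}$ for $l\ge k+2$. So no copy is written twice. At the end of the round all of $Z$ is settled, and we give its unused copies zero rows, values and ranks. By Lemma~\ref{lem:block}, conditions~\eqref{eq:witness} hold at every filled copy.

\emph{Countable $D$.} For $0\le c'\le1$ we have
\begin{equation}\label{eq:freeze}
v\ge c'u\text{ on }S\quad\Longrightarrow\quad\mu K[S,v]\ge c'u,
\end{equation}
because $c'K^n(0)\le\mu K[S,v]$ by~\eqref{eq:subhom} and induction. Run one round with $S_0=\emptyset$, $Z=D$ and $\prod_k\theta_k=c$. By~\eqref{eq:freeze}, $v\ge\theta_1\cdots\theta_k\,u$ on $S_k$, as required.

\emph{Demonic $K$.} We maintain the strict inequality $v>cu$ at all settled states where $u>0$. We claim that $u'=\mu K[S,v]$ then satisfies $u'>cu$ wherever $u>0$.

By~\eqref{eq:freeze}, $g=u'-cu$ is nonnegative. Outside $S$,
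\[
u'=\min_i\bigl(cK_i(u)+(1-c)b_i+A_ig\bigr)\ge cu+(1-c)K(g),
\]
so $g\ge(1-c)K(g)$ there. If $K(X)(x)>0$ and $g$ is positive wherever $X$ is, then $K(g)(x)>0$. By induction on $n$, it follows that $g$ is positive wherever $K^n(0)$ is. This proves the claim.

Since $T_k$ is finite, we can therefore choose $\theta_k$ close enough to $1$ to preserve the strict inequality. Now well-order $D$. While an unsettled state remains, take the least one, $x$, and run a round with $Z=\Reach(x)\setminus S_0$. At limit stages take unions, which are again closed. Eventually every state is settled.
\end{proof}

\section{Reasoning Principle and Completeness}\label{sec:rule}

\subsection{Proof Rule}

The next lemma removes the factor $c$. Its first half is a version, for unbounded values and arbitrary weights, of a zero--one argument of McIver and Morgan~\cite{MM}.

\begin{lemma}\label{lem:amplify}
Let $K$ be demonic, let $\eta,h$ be finite, and let $c>0$. Suppose that $\eta\le K(\eta)$, that $h\le A_ih$ for all $i$, and that $c(\eta+h)\le\mu K$. Then $\eta\le\mu K$, and $\mu K(x)=\infty$ whenever $h(x)>0$.
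\end{lemma}
\begin{proof}
Let $u=\mu K$. At each state select a row that attains the minimum in $K(u)$. The resulting affine function $K_*=b+A$ satisfies $K\le K_*$ and $K_*(u)=u$, so $\mu K_*=u$. For every $n$,
\[
\eta\le K_*^n(0)+A^n\eta\le u+c^{-1}A^nu,\qquad h\le A^nh\le c^{-1}A^nu .
\]
By~\eqref{eq:tail}, $u(x)<\infty$ therefore implies $\eta(x)\le u(x)$ and $h(x)=0$.
\end{proof}

\begin{definition}\label{def:cert}
An \emph{$m$-certificate} for a demonic system $K$ consists of
\begin{enumerate}
\item[$(a)$] a ranked $m$-witness, with value $\hat w$;
\item[$(b)$] a finite $\eta$ with $\eta\le K(\eta)$;
\item[$(c)$] a finite $h$ with $h\le A_ih$ for all $i$;
\item[$(d)$] a constant $c\in(0,1]$ with $c(\eta+h)\le\hat w$.
\end{enumerate}
\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
Every certificate satisfies $\eta+\infty\cdot h\le\mu K$.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:witness} and~\ref{lem:amplify}.
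\end{proof}

\begin{remark}
A proof by~\eqref{eq:kut} gives a certificate with $m=1$, $L=K'$, $w=\eta$, $h=0$ and $c=1$. Indeed, $K'\le K$ implies domination of the coefficients: evaluate at $0$ and at large multiples of indicator functions. In particular, the function $U$ in~\eqref{eq:kut} is not needed for soundness.
\end{remark}

\begin{example}
For $K_{\mathrm{rt}}$ take $m=1$, $c=1$, $\eta=0$, $h(x)=w(x)=x$ and $r(x)=x^2+x$. Let $L(W)(0)=0$ and
\[
L(W)(x)=1+\bigl(1-\tfrac1x\bigr)\bigl(\tfrac12W(x-1)+\tfrac12W(x+1)\bigr)\qquad(x>0).
\]
Then $L(w)=w$ and $\Diff K_{\mathrm{rt}}(h)=h$. For $x>0$ we have $\Diff L(r)(x)+w(x)=r(x)-1/x$, and the ranking condition at $0$ reads $0\le0$. So the expected runtime is infinite for every $x>0$. \qed
\end{example}

\subsection{Completeness}

\begin{theorem}[Completeness]\label{thm:main}
Let $K$ be any affine system, or a demonic system with $\mu K$ finite. For every $c\in(0,1)$ there is a $2$-certificate with constant $c$ such that
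\[
\eta+\infty\cdot h=\mu K .
\]
Hence a function is a lower bound of $\mu K$ if and only if a single $2$-certificate proves it.
\end{theorem}

The finite case will follow at once from Theorem~\ref{thm:approx}. For infinite values we must construct $h$, together with a finite cap on the system under which $h$ remains a lower bound.

Fix an affine $K=b+A$. Put $u=\mu K$ and $J=\{x\mid u(x)=\infty\}$. For finite $f$, let $M(f)$ be the least fixed point of $X\mapsto\min(f,K(X))$. Comparing Kleene iterates shows that $M$ is monotone and that
\[
M(f)=M(\min(f,u))\le\min(f,u),\qquad M(tf)\ge tM(f)\quad(0\le t\le1),\qquad M(K^n(0))=K^n(0).
\]
Call $(h,f)$ a \emph{divergence pair} if $h$ and $f$ are finite, $h\le Ah$, and $h\le M(f)$. By Lemma~\ref{lem:amplify}, such an $h$ vanishes outside $J$.

\begin{lemma}\label{lem:pull}
For every divergence pair $(h,f)$ there is a divergence pair $(h',f')$ with $f'\ge f$ such that $h'$ is positive at every state from which $\{h>0\}$ is reachable.
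\end{lemma}
\begin{proof}
For $x$ at finite distance $d\ge1$ from $\{h>0\}$, choose a successor $y$ at distance $d-1$ and put $h'(x)=A(x,y)h'(y)$. Elsewhere put $h'=h$. Let $f'=\max(f,h')$. Then $h'\le Ah'$, and $h'\le M(f')$ by induction on $d$.
\end{proof}

\begin{lemma}\label{lem:seed}
If $D$ is countable, there is a divergence pair with $h>0$ on $J$.
\end{lemma}
\begin{proof}
Write $D=\{z_1,z_2,\dots\}$, with repetitions allowed, and $S_k=\{z_1,\dots,z_k\}$. Given finite functions $f_n$, we can choose $t_n\in(0,1]$ with $t_nf_n\le1$ on $S_n$. Then $\sup_nt_nf_n$ is finite. We use this in two ways.

First, if the $(h_n,f_n)$ are divergence pairs, then so is $(\sup_nt_nh_n,\sup_nt_nf_n)$. It therefore suffices to find, for each $x_0\in J$, a pair with $h(x_0)>0$. Second, taking $f_n=K^n(0)$ gives a finite $e$ such that $g=M(e)$ is positive wherever $u$ is.

Put $v_k=\mu K[S_k,g]$ and $J_k=\{v_k=\infty\}$. Then $v_0=u$ and $J_k\cap S_k=\emptyset$. Induction over the Kleene iterates of $M(e)$ gives $g\le v_k$. Hence $v_k$ is a prefixed point of $K[S_{k+1},g]$, so $v_{k+1}\le v_k$ and $J_{k+1}\subseteq J_k$.

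Start from $y_0=x_0$. Given $y_k\in J_k$, let $C_k$ be the set of states reachable from $y_k$ without taking a step from a state of $S_k$. If $C_k$ meets $J_{k+1}$, choose $y_{k+1}\in C_k\cap J_{k+1}$ and such a path to it. This path lies in $J_k$, because $v_k=K(v_k)$ outside $S_k$ and $v_k(y_{k+1})=\infty$.

\emph{Case 1: the process stops at some $k$.} Then $v_{k+1}$ is finite on $C_k$, and $z=z_{k+1}\notin S_k$. The system $K[S_k,g]$ restricts to $C_k$. It has no finite prefixed point there, since $v_k(y_k)=\infty$. But $v_{k+1}$ satisfies its fixed-point equation everywhere except possibly at $z$. So $z\in C_k$ and $K(v_{k+1})(z)>g(z)$. In particular $u(z)>0$, and thus $g(z)>0$.

Let $\phi$ be the least function with $\phi(z)=g(z)$, with $\phi=A\phi$ on $C_k\setminus S_{k+1}$, and with $\phi=0$ elsewhere. It is finite, since $\phi\le v_{k+1}$ on $C_k$. If $A\phi(z)<\phi(z)$, then for large $t$ the function $v_{k+1}+t\phi$ would be a finite prefixed point of $K[S_k,g]$ on $C_k$. Hence $\phi\le A\phi$.

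Induction over the Kleene iterates of $\phi$, using $\phi(z)=M(e)(z)$, gives $\phi\le M(\max(e,\phi))$. So $(\phi,\max(e,\phi))$ is a divergence pair. As $z$ is reachable from $x_0$, Lemma~\ref{lem:pull} finishes this case.

\emph{Case 2: the process never stops.} Concatenate the chosen paths into $x_0,x_1,\dots$. For each $k$, this path eventually stays in $J_k$ and so avoids $S_k$. It is therefore infinite and visits each state finitely often. Put
\[
p_n=\prod_{l<n}A(x_l,x_{l+1}),\qquad h(x)=\max\{1/p_n\mid x_n=x\},
\]
with $\max\emptyset=0$. Since $1/p_n=A(x_n,x_{n+1})/p_{n+1}$, we have $h\le Ah$.

Let $k(n)$ be the largest $k$ with $x_n\in J_k$, so that $k(n)\to\infty$. Choose a Kleene iterate $f_n$ of $K[S_{k(n)},g]$ with $f_n(x_n)\ge h(x_n)$. Each $f_n$ is finite, and at any fixed state $f_n\le g$ for all large $n$. Hence $f=\max(e,\sup_nf_n)$ is finite.

Since $g\le M(f)$ and $f_n\le f$, induction over the Kleene iterates up to $f_n$ gives $f_n\le M(f)$. Thus $h\le M(f)$, and $(h,f)$ is a divergence pair with $h(x_0)>0$.
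\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu K$ is finite, take $\eta=\mu K$, $h=0$ and the witness of Theorem~\ref{thm:approx}.

Now let $K$ be affine. By Zorn's lemma, choose a maximal family of states $x_j\in J$ for which the sets $J\cap\Reach(x_j)$ are pairwise disjoint. Lemma~\ref{lem:seed} gives a pair $(h_j,f_j)$ on each $\Reach(x_j)$. Define $(h,f)$ to be $(h_j,f_j)$ on $J\cap\Reach(x_j)$, to be $(0,0)$ on the rest of $J$, and to be $(0,u)$ outside $J$.

On the closed set $\Reach(x_j)$ we have $h=h_j$ and $f\ge\min(f_j,u)$. So $(h,f)$ is a divergence pair. By maximality, $\{h>0\}$ is reachable from every state of $J$. After applying Lemma~\ref{lem:pull}, we may assume that $\{h>0\}=J$ and that $f\ge u$ outside $J$.

Let $\eta=u$ outside $J$ and $\eta=0$ on $J$. The set $D\setminus J$ is closed. Hence $\eta\le K(\eta)$, and $M(f)=u$ outside $J$. It follows that $\eta+h\le M(f)$.

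The system $\min(f,K)$ is demonic and has the finite least fixed point $M(f)$. Theorem~\ref{thm:approx} gives it a ranked $2$-witness with $\hat w\ge cM(f)$. Discard the member of the lifting that belongs to the constant branch $f$. What remains is a ranked $2$-witness for $K$ with $\hat w\ge c(\eta+h)$.
\end{proof}

\section{Continuous Distributions}\label{sec:cont}

In this section $D$ is a measurable space and all functions are measurable. We consider $K=\min_iK_i$ with $K_i=b_i+A_i$, where $(A_iX)(x)=\int X(y)\,A_i(x,dy)$ for a nonnegative kernel $A_i$. In a lifting, the constant at $(x,s)$ is at most $b_i(x)$, and the measure at $(x,s)$ has $D$-marginal at most $A_i(x,\cdot)$. The proof of Theorem~\ref{thm:sound} applies unchanged, since selecting the least minimizing index is measurable.

We obtain certificates through a derived rule, which is also convenient for proofs by hand. It adapts the antitone ranking functions of~\cite{KO,MMKK}.

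\begin{definition}
An \emph{antitone witness} consists of a $1$-lifting $(L_i)$, finite functions $\eta,r$, and a nonincreasing $\delta:[0,\infty)\to(0,\infty)$ such that, for all $i$,
\[
\eta\le L_i(\eta)\quad\text{and}\quad \Diff L_i(r)+\delta(r/\eta)\,\eta\le r\qquad\text{wherever }\eta>0 .
\]
\end{definition}

\begin{lemma}\label{lem:compile}
Every antitone witness yields a $2$-certificate with the same $\eta$ and with $h=0$.
\end{lemma}
\begin{proof}
Put $R_k=2^{k^2}$, $c_1=1$ and $c_{k+1}=c_k(1-R_k/R_{k+1})$. Then $c_k\ge5/6$ for all $k$. Let $S_0=\emptyset$, and for $k\ge1$ let
\[
S_k=\{\eta>0,\ r\le R_k\eta\},\qquad T_k=S_k\setminus S_{k-1},\qquad B_k=T_k\cup T_{k+1}.
\]
For $x\in B_k$, give the copy $(x,k\bmod2)$ the value and rank
\[
w=c_k\bigl(\eta(x)-r(x)/R_{k+1}\bigr),\qquad r'=r(x)/\delta(R_{k+1}).
\]
Give it the rows of the $L_i$ at $x$, redirected as follows. A call to $y\in B_k$ goes to $(y,k\bmod2)$. A call to $y\in T_j$ with $j<k$ goes to $(y,j\bmod2)$. All other calls are dropped. Unused copies get zero rows, values and ranks.

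For $y\in T_j$ we have $w(y,j\bmod 2)\ge c_{j+1}\eta(y)$. For a dropped $y$ we have $\eta(y)\le r(y)/R_{k+1}$. So every call from block $k$ to $y$ reads a value of at least $c_k(\eta(y)-r(y)/R_{k+1})$ and a rank of at most $r(y)/\delta(R_{k+1})$, counting dropped calls as zero.

On $B_k$ we have $\eta\le L_i(\eta)$ and $\Diff L_i(r)\le r-\delta(R_{k+1})\eta$. Both inequalities in~\eqref{eq:witness} follow. Finally, $\hat w\ge\frac56\eta$ and $\eta\le K(\eta)$.
\end{proof}

\begin{example}
For $K_{\mathrm{tp}}$ take $L=K_{\mathrm{tp}}$, $\eta=1$ and $r(x)=\sqrt{x+1}$. For $x>0$, the binomial series gives
\[
r(x)-\tfrac12r(x-1)-\tfrac12r(x+1)\ge\tfrac18r(x)^{-3}.
\]
So $\delta(R)=\frac18\max(1,R)^{-3}$ works, and $\mu K_{\mathrm{tp}}\ge1$. \qed
\end{example}

\begin{theorem}\label{thm:cont}
Let $\pi$ be a probability measure on $D$, and suppose that $\bar u=\mu(\max_iK_i)$ is finite $\pi$-almost everywhere. Then there is an antitone witness, and hence a $2$-certificate, with $\eta=\mu K$ $\pi$-almost everywhere.
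\end{theorem}

Without nondeterminism, the hypothesis says only that the value to be certified is finite. It always holds for termination probabilities. A Dirac measure gives exactness at a chosen initial state.

\begin{proof}
If $\bar u(x)<\infty$, then $\{\bar u=\infty\}$ is null for every $A_i(x,\cdot)$. We may therefore work on $\{\bar u<\infty\}$ and extend the witness by zero.

Let $u=\mu K$ and $L_i=(u/K_i(u))\,K_i$, with $0/0=0$. This is a $1$-lifting with $L_i(u)=u$. Put $g_0=u$ and $g_{n+1}=\max_i\Diff L_i(g_n)$. This sequence decreases to some $g$, and $g=\max_i\Diff L_i(g)$ by dominated convergence.

At each state take the row of $K_i$ for the least maximizing index $i$. This gives an affine $K_*$ with $g\le\Diff K_*(g)$ and $g\le u\le\mu K_*\le\bar u<\infty$. By Lemma~\ref{lem:amplify}, $g=0$.

Choose $n_1<n_2<\cdots$ with $\pi(g_{n_j}>2^{-j})\le2^{-j}$. Put $a_n=1$ if $n$ is one of the $n_j$, and $a_n=2^{-n}$ otherwise. By the Borel--Cantelli lemma, $r=\sum_{n\ge0}a_ng_n$ is finite $\pi$-almost everywhere. Let $N(R)$ be the least $N$ with $\sum_{n\le N}a_n\ge2R$, and put $\delta(R)=2^{-N(R)-1}$.

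Consider a state with $u>0$ and $r<\infty$, and let $N=N(r/u)$. From $g_N\sum_{n\le N}a_n\le r$ we get $g_N\le u/2$. Therefore
\[
r-\Diff L_i(r)\ \ge\ \sum_na_n(g_n-g_{n+1})\ \ge\ 2^{-N}(u-g_N)\ \ge\ \delta(r/u)\,u .
\]
Since $\Diff L_i(r)\le r$ everywhere, a state with $r<\infty$ gives no weight to $\{r=\infty\}$ under $L_i$. Put $\eta=u$ on $\{r<\infty\}$, and set both $\eta$ and $r$ to zero elsewhere.
\end{proof}

\section{Limits of the Reasoning Principle}\label{sec:limits}

We return to the systems of Section~\ref{sec:systems}.

\subsection{The Second Copy and the Factor Are Necessary}

\begin{proposition}
Every certificate for $K_{\mathrm{tp}}$ that proves $\mu K_{\mathrm{tp}}(1)\ge1$ has $m\ge2$ and $c<1$.
\end{proposition}
\begin{proof}
Soundness gives $h=0$, $\eta\le1$ and $w\le1$. From $\eta(1)=1$ and $\eta\le K_{\mathrm{tp}}(\eta)$ we get $\eta=1$ everywhere. So $c\le\hat w\le1$.

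Suppose that $c=1$, and put $s(x)=\min\{r(x,t)\mid w(x,t)=1\}$. A copy of $x>0$ with value $1$ must put the full weight $\frac12$ on copies of each neighbour that have value $1$. Hence $s(x)\ge1+\frac12s(x-1)+\frac12s(x+1)$ for all $x>0$. The increments of $s$ then tend to $-\infty$, contradicting $s\ge0$.

Suppose that $m=1$, and write $A'=\Diff L$. The sequence $w$ is convex and bounded, hence nonincreasing. Since $w\ge c$, the numbers $\epsilon_x=w(x-1)/w(x)-1\ge0$ are summable. Put
\[
s=r/w,\qquad q_x=A'(x,x-1)\,\frac{w(x-1)}{w(x)}\le\frac{1+\epsilon_x}2 .
\]
The first inequality of~\eqref{eq:witness} gives $A'(x,x+1)w(x+1)/w(x)\ge1-q_x$. The second then gives
\[
q_xs(x-1)+(1-q_x)s(x+1)+1\le s(x).
\]
Let $\Delta_x=s(x)-s(x-1)$. For large $x$ we have $\epsilon_x\le\frac12$, and so $\Delta_{x+1}\le(1+4\epsilon_x)\max(\Delta_x,0)-1$. As $\prod_x(1+4\epsilon_x)<\infty$, the sequence $\Delta_x$ cannot stay positive in this range. Once it is nonpositive, all later terms are at most $-1$. This again contradicts $s\ge0$.
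\end{proof}

\subsection{Angelic Choice and Infinite Demonic Values}

One would like Theorem~\ref{thm:main} to hold for all systems. An angelic player need not have an optimal strategy, so it is natural to allow a family of invariants with a few real parameters, such as a symbolic $\varepsilon$, and to take the supremum. Even this is not enough.

A family $(\eta_p)_{p\in P}$ of finite functions is \emph{semialgebraic} if $P\subseteq\mathbb R^d$ is semialgebraic and each map $p\mapsto\eta_p(x)$ is semialgebraic. The dependence on $x$ is unrestricted.

For a system without $\min$, a \emph{resolved bound} is a function $\hat w$ such that $w\le L(w)$ and $w\le\mu L$ for some lifting $L$, with any number of copies. This includes every invariant that can be verified after the angelic choices have been resolved, as in~\cite[Appendix~E.2]{KUT}.

\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}
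\item There is a countable system without $\min$, with $\mu K=1$, and a state $x_0$ with the following property. The resolved bounds $\eta$ in any semialgebraic family satisfy $\sup\eta(x_0)<1$.
\item There is a countable demonic system and a state $x_0$ with $\mu K(x_0)=\infty$ such that every certificate has $h=0$. Moreover, the certified invariants $\eta$ in any semialgebraic family satisfy $\sup\eta(x_0)<\infty$.
\end{enumerate}
In both systems, the weights of the calls in each row sum to at most $1$.
\end{theorem}

\begin{lemma}\label{lem:tower}
Let $P\subseteq\mathbb R^d$ and $t:P\to\mathbb R^N$ be semialgebraic, with $N>d$. There is no sequence in $P$ along which $t_1\to\infty$ and $t_{j+1}\ge2^{t_j/2}$ for all $j<N$.
\end{lemma}
\begin{proof}
Semialgebraic maps do not increase dimension, and a semialgebraic set has the same dimension as its Zariski closure~\cite[Section~2.8]{BCR}. So some nonzero polynomial vanishes on $t(P)$. Order its monomials lexicographically, with $t_N$ most significant. Along such a sequence, the ratio of any other monomial to the largest tends to $0$. The polynomial is therefore eventually nonzero, a contradiction.
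\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
(1) For $N,n\ge1$ and $1\le j\le N$, consider the equations
\begin{gather*}
Z(N)=\tfrac12Z(N+1)+\tfrac12X(N,N,1),\qquad X(N,0,n)=1,\\
X(N,j,n)=\max\{X(N,j,n+1),\ e_{j,n}(X)\}.
\end{gather*}
Here, writing $X_j$ for $X(N,j,1)$,
\[
e_{N,n}(X)=(1-\tfrac1n)X_{N-1},\qquad
e_{j,n}(X)=(1-2^{-n})X_{j+1}+2^{-n}(1-\tfrac1n)X_{j-1}\quad(j<N).
\]
Let $x_0$ be the state of $Z(1)$.

The least solution $u$ satisfies $u\le1$ and $u_j\ge e_{j,n}(u)$ for every $n$. Hence $u_N\ge u_{N-1}$. If $u_{j+1}\ge u_j$, then $u_j\ge(1-\frac1n)u_{j-1}$ for every $n$, so $u_j\ge u_{j-1}$. Thus all $u_j$ equal $1$, and it follows that $u=1$ everywhere.

Let $\eta=\hat w$ be a resolved bound. Fix $N$ and suppose that $\eta_N\ge\frac12$. For $1\le j\le N$, start from a copy that attains $\eta_j$ and unfold $w\le L(w)$ repeatedly, expanding only the calls to $X(N,j,n+1)$. After $k$ steps these unexpanded calls contribute at most $(\Diff L)^kw$. This tends to $0$ by~\eqref{eq:tail}, since $w\le\mu L\le1$. Hence $\eta_j\le\sum_n\theta_ne_{j,n}(\eta)$ for some $\theta_n\ge0$ with $\sum_n\theta_n\le1$. Consequently, if $\eta_j>0$, then $\eta_j\le e_{j,n}(\eta)$ for some $n$.

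Put $d_j=\eta_{j-1}-\eta_j$. The case $j=N$ gives $d_N>0$. If $j<N$ and $d_{j+1},\dots,d_N>0$, then $\eta_j\ge\frac12$, and for some $n$
\[
0<(1-2^{-n})\,d_{j+1}\le2^{-n}\bigl(d_j-\eta_{j-1}/n\bigr).
\]
This gives in turn $0<d_j\le\frac12$, $\eta_{j-1}\ge\frac12$, $n>1/(2d_j)$ and $d_{j+1}\le2^{-n}$. So the numbers $t_j=1/d_j$ satisfy $t_{j+1}\ge2^{t_j/2}$. Also $d_1\le1-\eta_N$.

From $\eta\le K(\eta)$ and $\eta\le1$ we get $1-\eta_N\le2^N(1-\eta(x_0))$. Suppose that $\eta(x_0)\to1$ along a sequence of resolved bounds in a semialgebraic family. Then $t_1\to\infty$ for every fixed $N$. Take $N$ larger than the number of parameters, and restrict to the parameters where all $d_j>0$. This contradicts Lemma~\ref{lem:tower}.

(2) Let $\psi(s)=\sum_{n\ge0}2^{-n-1}\min(2^n,s)$. This function is nondecreasing and unbounded. Splitting the sum at $\lfloor\log_2s\rfloor$ gives $\psi(s)\le\frac12\log_2s+\frac32$ for $s\ge1$. Choose $a_j\ge1$ such that the iterate $\psi^{j+1}(a_j)$ is at least $j$. On $\mathbb N^2$, consider
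\[
Y(j,n)=\tfrac12Y(j,n+1)+\tfrac12\min\{2^n,\ a_j+Y(j+1,0)\}.
\]
Write $Y_j=Y(j,0)$, and let $x_0=(0,0)$. The least solution satisfies $u_j\ge\psi(a_j+u_{j+1})$. Hence $u_0\ge\psi^{j+1}(a_j)\ge j$ for every $j$, so $u_0=\infty$.

Take any certificate, and let $L_2$ be the lifting of the second branch. By~\eqref{eq:witness}, $(\Diff L_2)^kw\to0$. Unfolding $w\le L_2(w)$ in $n$ therefore gives $\hat w(j,n)\le a_j+\hat w(j+1,0)$. So $\eta(j,n)$ and $h(j,n)$ are bounded in $n$.

The first branch requires $h(j,n)\le\frac12h(j,n+1)$, which forces $h=0$. Unfolding $\eta\le K(\eta)$ in $n$ gives $\eta_j\le\psi(a_j+\eta_{j+1})$, and hence $\eta_{j+1}\ge2^{2\eta_j-3}-a_j$. If $\eta_0\to\infty$ along a sequence of certificates, then for each fixed $N$ the tuple $(\eta_0,\dots,\eta_{N-1})$ eventually has the growth excluded by Lemma~\ref{lem:tower}.
\end{proof}

\section{Related Work}\label{sec:related}

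The equation systems, the use of under-approximations and the ranking inequality in~\eqref{eq:witness} come from Kura, Unno and Tsukada~\cite{KUT}. Guard strengthening~\cite{Feng} and stochastic invariants~\cite{CGMZ} are earlier forms of under-approximation. Majumdar and Sathiyanarayana~\cite{MS} give a complete rule for almost-sure termination and a quantitative rule with one certificate for each precision. They also prove completeness relative to arithmetic, which we do not address. Complete rules for almost-sure properties have since been given for $\omega$-regular objectives~\cite{AGIR} and for reachability in general Markov processes~\cite{LMSS}. Exact output distributions of loops with finite expected runtime are certified in~\cite{Yang}.

The closest exact result is that of Bahari Kordabad, Majumdar, Sathiyanarayana and Soudjani~\cite{BMSS}. To bound long-run average costs, they certify that a superharmonic function has no harmonic part by applying the rule of~\cite{MS} to a Doob transform. The same device yields exact certificates for finite total costs of countable Markov chains, so we regard that case as implicit in their work. Their certificates contain a variant bound and a progress function indexed by the levels of a supermartingale. Definition~\ref{def:cert} needs no such functions. Theorem~\ref{thm:main} also covers infinite values, demonic choice, arbitrary weights and uncountable state spaces.

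Several ideas in our proofs are borrowed. Lemma~\ref{lem:amplify} goes back to~\cite{MM}; see also~\cite{Hark}. For affine systems it is the familiar fact that a finite potential dominates no nonzero nonnegative subharmonic function. Alternating one bit between overlapping finite layers is the technique of Kiefer, Mayr, Shirmohammadi and Totzke~\cite{KMST}, who use it to build uniformly $\varepsilon$-optimal strategies in countable reachability games. We use it to obtain a ranking supermartingale, and for that purpose the bit is needed even without nondeterminism. The sparse sum in Theorem~\ref{thm:cont} follows the diagonal construction of~\cite{MSZ,MS}.

\section{Conclusions and Future Work}\label{sec:conc}

A ranking supermartingale on two copies, a constant factor and a function $h\le\Diff K(h)$ certify the exact least fixed point of every affine system. The same rule is complete for demonic systems with finite values.

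Theorem~\ref{thm:limits} shows that the remaining cases are out of reach for this rule and its semialgebraic families. It does not exclude every conceivable rule: $\omega$-invariants, for instance, remain complete. We leave open whether a natural rule without an iteration index handles those cases. Infinite values under continuous distributions, and the automatic synthesis of our certificates, are also left open.

\end{document}
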